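# Secrecy Transmission Capacity of Decentralized Wireless Networks with Unrestricted Decoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Ganti, Andrews and Hjørungnes gave a lower bound on the secrecy transmission capacity of a Poisson network, assuming that every receiver and eavesdropper treats interference as noise. We remove this assumption. For Gaussian wiretap codes, we determine exactly the capacity maximized over the transmitter density, and we attain it with strong secrecy. It exceeds the maximum of the earlier bound whenever that bound is positive, by a factor of about 19 in the earlier paper's high-security example. For arbitrary codes, we find the exact eavesdropper density at which the capacity vanishes. Away from this threshold, and for outage constraints up to 1/4, we also determine the capacity within a constant factor at every transmitter density.

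## I. Introduction

Wiretap coding [1] protects a message when the intended receiver has a better channel than the eavesdropper. In a large decentralized network, both channels are limited by interference. Zhou, Ganti, Andrews and Hjørungnes [2] adapted the transmission capacity of [3] to this setting. Their Theorem 1 is a closed-form lower bound on the secure throughput per unit area, given a connection outage constraint $\sigma$ and a secrecy outage constraint $\epsilon$. It assumes Gaussian signals and that all nodes treat interference as noise.

A designer cannot impose the second assumption on an eavesdropper. Later studies [4]–[6] therefore let the eavesdroppers cancel every interfering codeword and relied on artificial noise, while the intended receivers kept single-user decoding. These studies evaluate particular protocols and give no converse over codes. Without secrecy, multiuser decoding in Poisson networks was studied in [7]–[9]. Baccelli, El Gamal and Tse [8] found the optimal decoder for Gaussian codes and showed that the supportable density grows linearly with bandwidth. The constant $\alpha/2-1$ below appears in [9] as a bound on the low-rate throughput of successive cancellation. In small networks, codewords were used as jamming signals in [10], [11].

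### A. Approach and Contributions

We keep the network model of [2] and define outage by error probability and information leakage, so that every decoder is allowed. Let $\alpha$ be the path loss exponent, $r$ the link distance and $\lambda_e$ the eavesdropper density. Put $\delta=2/\alpha$, $s=\ln\frac1{1-\sigma}$ and $\ell=\ln\frac1{1-\epsilon}$.

Theorem 1 gives the exact capacity of Gaussian wiretap codes, maximized over the transmitter density, for all $\sigma$ and $\epsilon$. When

$$\epsilon\le 0.1\quad\text{and}\quad s\le\delta(1-\epsilon),\tag{1}$$

its value in nats is

$$\tau^\circ=\frac{(1-\sigma)(\frac\alpha2-1)s^{\delta}}{\pi r^2\Gamma(1+\delta)}\,(1-\theta)^+,\qquad \theta=\left[\frac{\pi r^2\Gamma(1+\delta)\lambda_e}{s^\delta\ell}\right]^{\alpha/2}.\tag{2}$$

Security thus costs exactly the fraction $\theta$ of the throughput. The maximized bound of [2] is $O(\sigma)$ for small $\sigma$, whereas the prefactor in (2) has order $\sigma^{2/\alpha}$.

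We then drop the Gaussian assumption too. Theorem 2 gives a necessary and sufficient condition for positive capacity over all codes. Under (1), it replaces the condition $s\ell>\pi r^2\lambda_e$ of [2] by the weaker condition $\theta<1$. This gain does not require multiuser decoding at the intended receivers. Theorem 3 gives matching bounds, up to a constant factor, at every transmitter density.

Section II formulates the problem. Section III treats Gaussian codes and Section IV treats arbitrary codes. Numerical results and conclusions follow in Sections V and VI.

## II. System Model and Capacity Formulation

Transmitters and eavesdroppers form independent planar Poisson point processes (PPPs) with densities $\lambda_l,\lambda_e>0$. Each transmitter has a receiver at distance $r$. Links have path loss exponent $\alpha>2$ and independent unit-mean Rayleigh fading, constant over a block of $n$ symbols. There is no receiver noise, and eavesdroppers do not collude.

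A *scheme* of rate $R$ is a probability distribution on stochastic encoders from $\{1,\dots,\lceil e^{nR}\rceil\}$ to $\mathbb C^n$, with finite mean power. Each transmitter draws its encoder independently of everything else and sends an independent uniform message. The *state* consists of all locations, fading coefficients and encoders. Every receiver and eavesdropper knows it. Entropies, mutual informations and error probabilities are computed given the state, so they are random variables.

Let $M$ and $X$ be the message and signal of the typical transmitter. Let $P_{\rm err}$ be its receiver's error probability, and $Y_e$ the observation of eavesdropper $e$. Fix $\sigma,\epsilon\in(0,1)$. A sequence of schemes *achieves* $R$ if, for every $\gamma>0$,

$$\limsup_n\mathbb P(P_{\rm err}>\gamma)\le\sigma,\qquad \limsup_n\mathbb P\Big(\sup_e I(M;Y_e)>n\gamma\Big)\le\epsilon .$$

Our converses use this definition. Our constructions give *strong secrecy*, meaning that $n\gamma$ can be replaced by $\gamma$.

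In a *Gaussian scheme*, each transmitter draws a type $(w,\rho)$ from a finite distribution that does not depend on $n$. It then draws a codebook of rate $\rho$ with i.i.d. $\mathcal{CN}(0,w)$ entries. There are two kinds of type:

- **Message type:** $w>0$ and $R\le\rho<\infty$. The transmitter uses a Wyner code with bins of rate $\rho-R$.
- **Jamming type:** $w\ge0$ and $0<\rho\le\infty$. The transmitter sends a uniform codeword unrelated to its message, and so incurs a connection outage. Here $\rho=\infty$ means fresh Gaussian noise and $w=0$ means silence.

The scheme of [2] has a single message type. Let $R^*$ and $R_G$ be the suprema of the rates achieved by all schemes and by Gaussian schemes. The corresponding secrecy transmission capacities are

$$\tau=(1-\sigma)\lambda_lR^*,\qquad \tau_G=(1-\sigma)\lambda_lR_G .$$

We measure power gains in units of $r^{-\alpha}$ and write

$$\Lambda=\pi r^2\Gamma(1+\delta)\lambda_l,\qquad \mu=\pi r^2\Gamma(1+\delta)\lambda_e,$$
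$$F_t(u)=1-e^{-u},\qquad F_e(v)=1-e^{-\mu v^{-\delta}}.$$

Thus $F_t(s)=\sigma$ and $F_e(\theta s)=\epsilon$. Let $\nu$ be the measure with $\nu(p,\infty)=p^{-\delta}$. Standard properties of PPPs [12] give the following facts.

- **(P1)** The interferers' gains at a given location form a PPP with mean measure $\Lambda\nu$ and independent uniform phases. Superposing independent fields adds their parameters $\Lambda$. Multiplying all gains by $c$ multiplies $\Lambda$ by $c^\delta$.
- **(P2)** The gain $p_0$ of the typical link satisfies $\mathbb P(p_0<u)=F_t(u)$. The gains from the typical transmitter to the eavesdroppers form a PPP with mean measure $\mu\nu$. Their maximum $p^*$ satisfies $\mathbb P(p^*>v)=F_e(v)$. At the node with gain $p_0$ or $p^*$, the interference is as in (P1) and is independent of that gain.

In this notation, the bound of [2, Theorem 1] is

$$\tau^{\rm LB}=(1-\sigma)\lambda_lR^{\rm LB},\qquad R^{\rm LB}=\ln\frac{1+\beta}{1+\theta_0\beta},$$

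where

$$\beta^\delta=\frac{s}{\Lambda\Gamma(1-\delta)},\qquad \theta_0^\delta=\frac{\pi r^2\lambda_e}{s\ell},\qquad \theta^\delta=\Gamma(1+\delta)s^{1-\delta}\theta_0^\delta.\tag{3}$$

## III. Secrecy Transmission Capacity with Gaussian Codes

We first show that decoding and leakage each occur above a threshold gain. We then bound the information that all transmitters together can deliver to one location. Finally, we show that low-rate codes meet this bound with nearly deterministic thresholds.

### A. Decoding and Leakage Thresholds

Fix the gains and types in a Gaussian scheme. A receiver observes $Y=\sum_iZ_i$, where $Z_i$ has received power $P_i>0$ and codebook rate $\rho_i\ge\rho_{\min}>0$. Order the powers decreasingly. Almost surely $P_i=\Theta(i^{-1/\delta})$. Write $P(S)$, $\rho(S)$ and $Y_S$ for the sums of $P_i$, $\rho_i$ and $Z_i$ over $S$, and put

$$\psi(S)=\rho(S)+\ln P(S^c),\qquad \psi^*=\min_{S\text{ finite}}\psi(S).$$

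The minimum exists because $\psi(S)\ge|S|\rho_{\min}+\ln P_{|S|+1}\to\infty$, and within each type it is best to take the strongest signals.

Our first lemma extends the entropy calculation in [8, Lemma 1] to infinitely many users without noise.

**Lemma 1.** *As $n\to\infty$, $h(Y)/n\to\ln(\pi e)+\psi^*$ in $L^1$ over the codebooks.*

*Proof:* For a minimizing $S$,

$$h(Y)\le n\rho(S)+O(1)+n\ln(\pi e\hat P),$$

where $\hat P$ is the mean power of $Y_{S^c}$ given the codebooks. Since $\hat P\to P(S^c)$ in $L^1$, it remains to prove $\liminf\mathbb Eh(Y)/n\ge\ln(\pi e)+\psi^*$.

Add to $Y$ Gaussian noise of power $N_0$, and include this noise in every complement below. Let $p(\cdot)$ be the density of $Y$ given the codebooks, and $\varphi_v$ the $\mathcal{CN}(0,vI_n)$ density. Draw all codeword indices a second time, and let $B$ be the set of users whose index repeats. The other users' new codewords are independent Gaussian vectors. Hence

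$$\mathbb E[p(Y)\mid (Z_i),Y]=\mathbb E_B\big[\varphi_{P(B^c)}(Y_{B^c})\big].\tag{4}$$

Write $[k]=\{1,\dots,k\}$. Grouped by their first missing index, the sets $B\supseteq[k]$ contribute at most

$$\Big(\sum_{j\ge k}\frac{e^{-j\rho_{\min}}}{\pi P_{j+1}}\Big)^n\le(\pi e^{1+\psi^*})^{-n}$$

once $k$ is large. Fix such a $k$ and $\eta>0$. Choose $m>k$ so that $\sum_{i>m}P_i+N_0\le\eta P_k$ for all small $N_0$. Let $W=Y_{[m]^c}$, and let $\mathcal F$ be generated by $Z_1,\dots,Z_m,W$.

For $B\not\supseteq[k]$, put $A=B\cap[m]$, $u=P(A^c)$ and $v=P(B^c)$. Then $v\le u\le(1+\eta)v$. Given $\mathcal F$, the vector $Y_{B\setminus A}$ is Gaussian, with mean $\kappa W$ for some $\kappa\in[0,1]$ and variance at most $u-v$ per symbol. Therefore

$$\mathbb E[\varphi_v(Y_{B^c})\mid\mathcal F]\le(\pi v)^{-n}e^{-\|Y_{A^c}-\kappa W\|^2/u}.$$

Each $A$ has probability at most $e^{-n\rho(A)}$, and $\rho(A)+\ln u\ge\psi^*$. It follows that

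$$\mathbb E[p(Y)\mid\mathcal F]\le(\pi e^{1+\psi^*})^{-n}\big(1+2^m(1+\eta)^ne^{n\xi}\big),$$
$$\xi=\max_A\Big[1-\frac{\|Y_{A^c}\|^2-2\|Y_{A^c}\|\|W\|}{nP(A^c)}\Big]^+,$$

where $A$ ranges over the subsets of $[m]$ not containing $[k]$. The law of large numbers gives $\mathbb E\xi\le2\sqrt\eta+o(1)$, uniformly in $N_0$. By Jensen's inequality,

$$\mathbb Eh(Y)/n\ge\ln(\pi e)+\psi^*-\eta-2\sqrt\eta-o(1).$$

Let $N_0\downarrow0$, using upper semicontinuity of entropy under a second-moment bound. Then let $n\to\infty$ and $\eta\downarrow0$. ■

Now let the sums run over the interferers only, and define

$$H(q)=\min_S\big[\rho(S)+\ln(q+P(S^c))\big],\qquad C(q)=H(q)-H(0).$$

The function $e^H$ is a minimum of affine functions of slope at least one. Thus $e^C$ and $C$ are concave and strictly increasing, and

$$e^{H(q)}\ge q+e^{H(0)}.\tag{5}$$

If the typical transmitter has message type $(w,\rho)$, define its thresholds

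$$U=C^{-1}(\rho)/w,\qquad V=C^{-1}(\rho-R)/w.$$

For a jamming type, put $U=V=\infty$.

**Lemma 2.** *For a message type received with gain $p$, the following limits hold in probability over the codebooks:*

$$\tfrac1nI(X;Y)\to\min\{\rho,C(wp)\},$$
$$\tfrac1nI(M;Y)\to\min\{\rho,C(wp)\}-\min\{\rho-R,C(wp)\}.$$

*Consequently, a Gaussian scheme that achieves $R>0$ satisfies*

$$\mathbb EF_t(U)\le\sigma,\qquad \mathbb EF_e(V)\le\epsilon.\tag{6}$$

*Proof:* Adding a user of rate $y$ and received power $q$ changes $\psi^*$ from $H(0)$ to $\min\{y+H(0),H(q)\}$. Apply Lemma 1 without the typical user, with its whole codebook, and with one bin. A bin of rate zero is a known shift. Subtracting gives the two limits.

If $p_0<U$, the second limit is below $R$, so Fano's inequality gives a connection outage. If $p^*>V$, the leakage rate is positive. Now use (P2) and let $\gamma\downarrow0$. ■

In the other direction, we use the decoding rule of [8], the resolvability method of [13], [14], and the Jensen bound of [2].

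**Lemma 3.** *Suppose that*

$$\mathbb EF_t(U)<\sigma,\qquad \mathbb E\big[1-\exp(-\mu\,\mathbb E[V^{-\delta}\mid\text{type}])\big]<\epsilon.\tag{7}$$

*After a small fraction of the transmitters is turned into noise jammers, the scheme achieves $R$ with strong secrecy.*

*Proof:* Turn a fraction $\eta$ into unit-power noise jammers. In law, this scales the old interference powers by $(1-\eta)^{1/\delta}$ and adds noise of power $N>0$. Adding noise decreases $C$, because $H$ is concave. Also, $N\to0$ in probability as $\eta\to0$. So (7) holds for the modified scheme when $\eta$ is small.

*Decoding.* Let $p>U$, and include the typical user in $\psi$. Every minimizer contains this user. A smallest minimizer $S$ satisfies

$$\rho(A)<\ln\big(1+P(A)/P(S^c)\big)\quad\text{for all nonempty }A\subseteq S.$$

Averaged over the codebooks, $Y_{S^c}$ is independent Gaussian noise. These inequalities place the rates inside the Gaussian multiple-access region, so the average error probability tends to zero [15].

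*Secrecy at one eavesdropper.* Let $p<V$. Fix a message, and include its bin in $\psi$ as a codebook of rate $\rho-R$. No minimizer contains the typical user. Reveal to the eavesdropper all but a large finite set of signals, leaving the typical user and a noise jammer hidden. This changes $H$ arbitrarily little, so the statement about minimizers remains true.

Reveal also the signals in a largest minimizer, and call the remaining set $\mathcal R$. Every nonempty $B\subseteq\mathcal R$ of finite rate satisfies $\rho(B)>\ln[P(\mathcal R)/P(\mathcal R\setminus B)]$. By (4) and Jensen's inequality, the expected relative entropy of the law of $Y_{\mathcal R}$ from $\varphi_{P(\mathcal R)}$ is at most

$$\mathbb E\ln\Big(1+\sum_Bx_B\Big)\le\frac1\zeta\sum_B\mathbb Ex_B^\zeta,\qquad x_B=e^{-n\rho(B)}\frac{\varphi_{P(\mathcal R\setminus B)}(Y_{\mathcal R\setminus B})}{\varphi_{P(\mathcal R)}(Y_{\mathcal R})},\tag{8}$$

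for $0<\zeta\le1$. Each $\ln x_B$ is a sum of $n$ i.i.d. terms with negative mean and a finite moment generating function near zero. Hence (8) tends to zero for small $\zeta$. The average of these relative entropies over the messages bounds $I(M;Y_e)$.

*Secrecy at all eavesdroppers.* Choose $q_0>0$ with $\ln(1+q_0)<\rho-R$. Every eavesdropper with $wp/N\le q_0$ is degraded with respect to one Gaussian channel of signal-to-noise ratio $q_0$. The leakage on that channel vanishes by (8). The number of other eavesdroppers has mean $\mu(w/q_0)^\delta\mathbb EN^{-\delta}$. This is finite because $N$ is at least the strongest jammer's received power.

So secrecy holds unless some eavesdropper has $p\ge V$. Given the transmitter locations and types, such eavesdroppers form a PPP. Given only the typical type, their mean number is $\mu\,\mathbb E[V^{-\delta}\mid\text{type}]$. Jensen's inequality and (7) complete the proof. ■

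### B. An Information Budget

For an arbitrary scheme with interference $Z$, define

$$f(p)=\tfrac1n\mathbb EI(X;\sqrt pX+Z),\qquad g(p)=\tfrac1n\mathbb EI(M;\sqrt pX+Z).$$

**Lemma 4.** *For every scheme, every $n$ and all $0<p<p'$,*

$$\Lambda\int f\,d\nu\le\frac1\delta,\qquad 0\le g(p')-g(p)\le\ln\frac{p'}p.$$

*Proof:* By (P1), gain $p$ at parameter $\Lambda$ is equivalent to gain one at parameter $\Lambda p^{-\delta}$. Decreasing $p$ therefore amounts to adding independent interference. So $g$ and $f-g=\frac1n\mathbb EI(X;\sqrt pX+Z\mid M)$ are nondecreasing.

Let each interferer add private Gaussian noise of power $\kappa$ to its signal, and denote the resulting $f$ by $f_\kappa$. Data processing and lower semicontinuity give $f_\kappa\uparrow f$ as $\kappa\downarrow0$. Gaussian entropy bounds now place $h(Z)/n$ between logarithms of positive stable variables. Thus $\mathcal H(\Lambda)=\mathbb Eh(Z)/n$ is finite, and scaling gives

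$$\mathcal H(\Lambda)=\mathcal H(1)+\delta^{-1}\ln\Lambda.$$

Select each interferer independently with probability $\eta$, obtaining a set $A$. The signals are independent, so

$$h(Z)-h\Big(\sum_{i\notin A}Z_i\Big)=I((Z_i)_{i\in A};Z)\ge\sum_{i\in A}I(Z_i;Z).$$

Take expectations and apply the Campbell–Mecke formula [12]. Omitting user $i$'s own private noise can only decrease $I(Z_i;Z)=h(Z)-h(Z-Z_i)$. We obtain

$$-\delta^{-1}\ln(1-\eta)\ge\eta\Lambda\int f_\kappa\,d\nu.$$

Letting $\eta\downarrow0$ and then $\kappa\downarrow0$ proves the first claim.

Finally, $f_\kappa(p)-\ln p=\frac1n\mathbb Eh(X+Z/\sqrt p)-\mathcal H(\Lambda)$ is nonincreasing in $p$ by (P1). The same holds for $f(p)-\ln p$, and hence for $g(p)-\ln p$. ■

### C. Concentration of the Thresholds

Put $\Sigma(t)=\sum_i\min\{\rho_i,P_i/t\}$. The identity $\ln y=\min_{t>0}(\ln t-1+y/t)$ gives

$$H(q)=\min_{t>0}\big[\ln t-1+\Sigma(t)+q/t\big].\tag{9}$$

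Call a Gaussian scheme *balanced* if its rates are at most some $\bar\rho<\infty$ and

$$\Lambda\,\mathbb E[w^\delta\rho^{1-\delta}]=(1-\delta)/\delta.$$

Campbell's theorem then gives $\mathbb E\Sigma(t)=t^{-\delta}/\delta$. A type's contribution to $\operatorname{Var}\Sigma(t)$ is at most its rate times its contribution to the mean. Let $G(q)$ be (9) with $\Sigma$ replaced by its mean, and put $Q_y=C^{-1}(y)/y$.

**Lemma 5.** *(a) There is $c=c(\alpha)$ such that every balanced scheme satisfies $\mathbb EQ_y^2+\mathbb EQ_y^{-1}\le ce^{c\bar\rho}$ for $0<y\le\bar\rho$.*

*(b) Consider a sequence of densities and balanced schemes with bounded $\bar\rho$ and $\operatorname{Var}\Sigma(t)\to0$ for every $t$. Then $H(q)\to G(q)$ in probability. If $y\to0$ along the sequence, then $Q_y\to1$ in probability.*

*Proof:* Let $t_q$ be the smallest minimizer in (9). Then

$$q/t_q\le C(q)\le q/t_0.\tag{10}$$

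Together with (5), this gives $t_0\le Q_y\le e^{H(0)+\bar\rho}$.

If $e^{-k-1}<t_0\le e^{-k}$ for an integer $k\ge0$, then $D_k=\Sigma(e^{-k})-\Sigma(1)\le k+1$. The terms of the Poisson sum $D_k$ lie in $[0,\bar\rho]$. Since $1-e^{-x}\ge x/(1+x)$, the Laplace functional gives

$$\mathbb P(D_k\le k+1)\le\exp\Big(k+1-\frac{e^{k\delta}-1}{\delta(1+\bar\rho)}\Big).$$

Summing over $k$ bounds $\mathbb Et_0^{-1}$ by a polynomial in $\bar\rho$. Likewise, $e^{2x}-1\le2xe^{2\bar\rho}$ on $[0,\bar\rho]$ gives

$$\mathbb Ee^{2H(0)}\le t^2\exp(2e^{2\bar\rho}t^{-\delta}/\delta).$$

Taking $t^\delta=e^{2\bar\rho}$ proves (a).

For (b), monotonicity shows that $\Sigma(t)\to t^{-\delta}/\delta$ in probability, uniformly on compact subsets of $(0,\infty)$. The minimizers are tight in $(0,\infty)$ because $t_0\le t_q\le e^{q+\Sigma(1)}$. Hence $H(q)\to G(q)$. The function $\ln t+t^{-\delta}/\delta$ has its unique minimum at $t=1$. So (10) gives $C(q)/q\to1$ whenever $q\to0$. Applying this at $q=(1\pm\eta)y$ proves $Q_y\to1$. ■

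Let $\Delta(\bar\rho)$ be the supremum of $\max\{1,\mathbb EQ_y,(\mathbb EQ_y^{-\delta})^{1/\delta}\}$ over all densities, all balanced schemes with rates at most $\bar\rho$, and $0<y\le\bar\rho$. Lemma 5 and uniform integrability give, for some $c'=c'(\alpha)$,

$$\Delta(\bar\rho)\le c'e^{c'\bar\rho},\qquad \Delta(0+)=1.\tag{11}$$

Define the *cost* of a random pair $(u,v)$ by

$$j(u,v)=\mathbb E\Big[\frac{u^{1-\delta}}{u-v}\Big],$$

where the integrand is zero at $(\infty,\infty)$.

**Lemma 6.** *Let $(u,v)$ take finitely many values, with $0<v<u<\infty$. For $R>0$, put $\bar\rho=\max Ru/(u-v)$ and $\Delta=\Delta(\bar\rho)$. A Gaussian scheme achieves $R$ with strong secrecy if*

$$\Lambda Rj(u,v)\le\frac{1-\delta}\delta,\qquad \mathbb EF_t(\Delta u)<\sigma,\qquad \mathbb EF_e(v/\Delta)<\epsilon.$$

*Proof:* Use the message types $w=R/(u-v)$ and $\rho=wu$. Then $\rho-R=wv$ and $\mathbb E[w^\delta\rho^{1-\delta}]=Rj(u,v)$. Turn an arbitrarily small fraction of transmitters into jammers of rate $\bar\rho$, with power chosen to balance the scheme. The message types have $U=uQ_\rho$ and $V=vQ_{\rho-R}$. Since $F_t$ is concave, (7) holds. ■

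### D. Maximum Secrecy Transmission Capacity

Call a random pair $(U,V)$ *admissible* if it satisfies (6) and, almost surely, either $0\le V<U<\infty$ or $U=V=\infty$. Let $J$ be the infimum of the costs of admissible pairs, with $\inf\emptyset=\infty$.

Call an admissible pair *simple* if it takes finitely many values, has $0<V<U<\infty$, and satisfies (6) strictly. Simple pairs give the same infimum. To see this, take a pair of finite cost and modify it in three steps:

1. Move $U$ and $V$ toward each other by a small fraction of their gap. This makes (6) strict.
2. Replace the pair by a finitely valued one with the same cost and outages. This is possible because the mean of an integrable random vector lies in the convex hull of its range.
3. Replace $(\infty,\infty)$ by $(L^2,L)$ with $L$ large.

**Theorem 1.** *For all $\alpha>2$ and $\sigma,\epsilon\in(0,1)$,*

$$\sup_{\lambda_l}\tau_G=\lim_{\lambda_l\to\infty}\tau_G=\frac{(1-\sigma)(\frac\alpha2-1)}{\pi r^2\Gamma(1+\delta)\,J}.$$

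*This value is approached with strong secrecy. It is always at least $\tau^\circ$, and it equals $\tau^\circ$ under (1).*

*Proof:* *Achievability.* Take a simple pair of cost $j$ and set $R=(1-\delta)/(\delta\Lambda j)$. Then $\bar\rho\to0$ as $\Lambda\to\infty$. By (11), Lemma 6 applies for all large $\Lambda$.

*Converse.* Let a Gaussian scheme achieve $R>0$. Its thresholds are admissible by Lemma 2. For a message type, concavity of $C$ gives

$$\min\{\rho,C(wp)\}\ge\rho\min\{1,p/U\}.$$

At $p=V$, this gives $\rho\ge RU/(U-V)$. The integral of the right side against $\nu$ is $\rho U^{-\delta}/(1-\delta)$. Lemmas 2 and 4 and Fatou's lemma therefore yield $\Lambda Rj(U,V)\le(1-\delta)/\delta$.

*Closed form.* If $\theta<1$, the constant pair $(s,\theta s)$ is admissible. Hence $1/J\ge s^\delta(1-\theta)^+$.

Now assume (1), and let $(U,V)$ be admissible. Expand

$$\frac{U^{1-\delta}}{U-V}=\sum_{k\ge0}\mu^{b}\,U^{-a}(\mu V^{-\delta})^{-b},\qquad a=\delta+k,\quad b=k/\delta,$$

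with all terms zero at $(\infty,\infty)$. It suffices to prove $\mathbb E[U^{-a}(\mu V^{-\delta})^{-b}]\ge\phi$ for each $k$, where $\phi=s^{-a}\ell^{-b}$. Indeed, summing then gives $J\ge s^{-\delta}\sum_k\theta^k$. By (6), it is enough to show that $(s,\ell)$ minimizes

$$\mathcal L(x,y)=x^{-a}y^{-b}+A(1-e^{-x})+B(1-e^{-y}),\qquad A=\frac{a\phi e^s}s,\quad B=\frac{b\phi e^\ell}\ell.$$

The point $(s,\ell)$ is critical, and every critical point satisfies

$$\mathcal L-A=x^{-a}y^{-b}\Big[1-\frac ax+b\,\frac{e^y-1}y\Big].$$

We have $a=\delta(1+b)$ and $(e^\ell-1)/\ell\le1/(1-\epsilon)$. So (1) gives $\mathcal L(s,\ell)<A$. In contrast, $\mathcal L\ge A$ at critical points with $x\ge\delta$ and in the limit $x\to\infty$.

For $k=0$, the variable $y$ plays no role. For $k\ge1$, we have $b\ge1$ and $a\le2b$, so

$$\frac{\mathcal L(s,\ell)}B=\epsilon+\frac{\ell e^{-\ell}}b\Big(1+a\,\frac{e^s-1}s\Big)\le6\epsilon<1-e^{-1}.$$

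This excludes $y\ge1$. These estimates also cover the values $U=\infty$ and $V=0$, and $\mathcal L$ diverges at the remaining boundary. The minimum is therefore attained in $(0,1)^2$. There $\mathcal L$ is convex in $(\ln x,\ln y)$, so the critical point $(s,\ell)$ is a minimizer. ■

**Corollary 1.** *Whenever $\tau^{\rm LB}>0$,*

$$\sup_{\lambda_l}\tau_G\ge c_\alpha\max\{1,s^{\delta-1}\}\sup_{\lambda_l}\tau^{\rm LB},\qquad c_\alpha=\frac{\Gamma(2-\delta)}{\delta^\delta(1-\delta)^{1-\delta}}>1.$$

*Proof:* Here $\theta_0<1$, and concavity gives $R^{\rm LB}\le(1-\theta_0)\ln(1+\beta)$. Integrating the weighted AM–GM inequality $(1+y)^{-1}\le\delta^\delta(1-\delta)^{1-\delta}y^{\delta-1}$ over $(0,\beta)$ then gives

$$\Lambda R^{\rm LB}\le\frac{1-\delta}\delta\cdot\frac{s(1-\theta_0)}{c_\alpha}.$$

If $s\le1$, then $\theta\le\theta_0$ by (3), so $1/J\ge s^\delta(1-\theta_0)$.

If $s>1$, use $(1,\theta_0)$ with probability $q=e^{1-s}\le1/s$, and $(\infty,\infty)$ otherwise. Then $\mathbb EF_t(U)=\sigma$ and $\mathbb EF_e(V)\le q(1-e^{-s\ell})\le1-e^{-qs\ell}\le\epsilon$. Thus $1/J\ge s(1-\theta_0)$.

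Finally, put $m=\min\{\delta,1-\delta\}$. The tangents to $\ln\Gamma$ at 1 and 2 give $\ln\Gamma(2-\delta)\ge-m$. The binary entropy of $\delta$ is at least $2m\ln2$. Hence $c_\alpha>1$. ■

*Remark 1:* The rates chosen in [2] do rely on the decoder restriction. Rescale the common power of that scheme to balance it. Then $V<U=Q_\rho[\delta\Lambda\rho/(1-\delta)]^{1/\delta}$, and $\Lambda\rho\le\Lambda\beta\to0$ as $\lambda_l\to\infty$. By Lemmas 2 and 5, its secrecy outage probability against unrestricted eavesdroppers tends to one.

## IV. Secrecy Transmission Capacity with Arbitrary Codes

A general code need not have thresholds. The next lemma provides an averaged substitute.

**Lemma 7.** *If $R>0$ is achievable, there is a random $T\in(0,\infty]$ such that*

$$\mathbb EF_t(T)\le\sigma,\qquad \mathbb EF_e(T)\le\epsilon,\tag{12}$$
$$\Lambda R\,\mathbb ET^{-\delta}\le1/\delta,\qquad R\,\mathbb P(p<T\le p')\le\ln(p'/p)\quad(0<p<p').\tag{13}$$

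*Proof:* The functions $g$ take values in $[0,R+o(1)]$. By Lemma 4, a subsequence converges to a nondecreasing $\bar g$ that is 1-Lipschitz in $\ln p$ and satisfies $\Lambda\int\bar g\,d\nu\le1/\delta$. In particular, $\bar g(0+)=0$. Defining $T$ by $\bar g(p)=R\,\mathbb P(T\le p)$ gives (13).

Fano's inequality and (P2) give $\mathbb E\bar g(p_0)\ge(1-\sigma)R$. The secrecy constraint gives $\mathbb E\bar g(p^*)\le\epsilon R$. These two inequalities are (12). ■

### A. Existence of Positive Secrecy Transmission Capacity

Let $\mu^*\le\infty$ be the supremum of the $\mu$ for which some $T\in(0,\infty]$ satisfies (12). Put $\lambda_e^*=\mu^*/[\pi r^2\Gamma(1+\delta)]$.

**Theorem 2.** *Let $\alpha>2$ and $\sigma,\epsilon\in(0,1)$.*

*(a) At every $\lambda_l$, the conditions $\tau>0$, $\tau_G>0$ and $\lambda_e<\lambda_e^*$ are equivalent. Under (1), they are equivalent to*

$$\Big(\ln\frac1{1-\sigma}\Big)^{2/\alpha}\ln\frac1{1-\epsilon}>\Gamma\Big(1+\frac2\alpha\Big)\pi r^2\lambda_e.$$

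*(b) If $\lambda_e<\lambda_e^*$, then $\sup_{\lambda_l}R_G=\lim_{\lambda_l\to0}R_G=\frac\alpha2\ln(\lambda_e^*/\lambda_e)$.*

*(c) With time-hopping jammers, the positivity in (a) and the limiting rate in (b) are attained even if the intended receivers treat interference as noise. The eavesdroppers remain unrestricted.*

*Proof:* (a) Suppose $R>0$ is achievable. By Lemma 7, $T$ is finite with positive probability and has no finite atoms. The analytic curve $t\mapsto(F_t(t),F_e(t))$ is not contained in a line, so it meets each line at most countably often. Hence the mean of $(F_t(T),F_e(T))$ is interior to the convex hull of the curve, with $t=\infty$ included. Some other law thus satisfies (12) strictly, which gives $\mu<\mu^*$.

Conversely, let $\mu<\mu'<\mu^*$. Take a finitely valued $T$ satisfying (12) at $\mu'$. The pair $(T,(\mu/\mu')^{1/\delta}T)$ is admissible at $\mu$. It can be perturbed to a simple pair $(u,v)$, with an arbitrarily small loss in the ratio $u/v$. Lemma 6 then applies, at any given $\Lambda$, to all small $R$. The explicit condition follows from Theorem 1.

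(b) Concavity of $e^C$ gives $e^R=e^{C(wU)}/e^{C(wV)}\le U/V$. So $T=U$ satisfies (12) at $\mu e^{\delta R}$, and $\mu e^{\delta R}\le\mu^*$.

Conversely, let $\mu e^{\delta R}<\mu^*$. Part (a) provides a simple pair with $u/v>e^R$. Since $\ln q\le G(q)\le\ln q+q^{-\delta}/\delta$, we can fix $w$ so large that $G(wu)-G(wv)>R$. Use message types with power $w$ and rate $G(wu)-G(0)$. Balance the scheme with a fraction $\Lambda$ of jammers of rate $\Lambda$. As $\Lambda\to0$, Lemma 5(b) shows that $U\to u$ and that $V$ tends to a limit above $v$. Lemma 5(a) makes $V^{-\delta}$ uniformly integrable, so (7) holds for small $\Lambda$.

(c) We average the jamming by hopping, in the spirit of [16]. Divide the block into $L$ equal slots. A small fraction $\eta$ of the transmitters each send Gaussian noise of power $[L/(\eta\Lambda)]^{1/\delta}$ in one uniformly chosen slot. By (P1), the noise powers $N_1,\dots,N_L$ at any location are i.i.d. copies of the sum $N$ of a PPP with mean measure $\nu$. Both $\mathbb EN^{-1}$ and $\mathbb E|\ln N|$ are finite.

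Put $\bar C(q)=\mathbb E\ln(1+q/N)$, and take the simple pair from (a). The other transmitters use Wyner codes of power $w$, codebook rate $\bar C(wu)$ and message rate $R\le\min[\bar C(wu)-\bar C(wv)]$.

Give an eavesdropper all interfering codewords. The bound (8), applied to one codebook over $L$ parallel channels, gives strong secrecy when

$$\frac1L\sum_i\ln(1+wp/N_i)<\bar C(wv).$$

The resulting threshold $V_L$ tends to $v$ as $L\to\infty$. Also $V_L^{-1}\le\frac{w}{L\bar C(wv)}\sum_iN_i^{-1}$, so $V_L^{-\delta}$ is uniformly integrable. The last step of Lemma 3, with $\min_iN_i$ in place of $N$, gives secrecy outage below $\epsilon$ for large $L$.

Let $P_{\rm int}$ be the total gain of the interfering codewords at the intended receiver. Single-user decoding succeeds when

$$\frac1L\sum_i\ln\Big(1+\frac{wp}{N_i+wP_{\rm int}}\Big)>\bar C(wu).$$

This threshold tends to $u$ in probability when $L\to\infty$ is followed by either $w\to0$ or $\Lambda\to0$. The first choice gives a positive rate at any fixed density. The second gives the limit in (b), because $\bar C(wu)-\bar C(wv)\to\ln(u/v)$ as $w\to\infty$. ■

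*Remark 2:* Take $T=s$, or, when $s>1$, take $T=1$ with probability $e^{1-s}$ and $T=\infty$ otherwise. This gives $\mu^*\ge\max\{s,s^\delta\}\ell$. Hence $\lambda_e^*$ always exceeds the threshold $s\ell/(\pi r^2)$ of [2, Corollary 1], and their ratio is unbounded as $\sigma\to0$.

### B. Capacity at Every Transmitter Density

**Theorem 3.** *Let $\sigma,\epsilon\le1/4$ and $\theta\le\theta_1<1$. There are $c_1,c_2>0$, depending only on $\alpha$ and $\theta_1$, such that at every $\lambda_l$,*

$$c_1\Xi\le R_G\le R^*\le c_2\Xi,\qquad \Xi=\min\Big\{\ln\Big(1+\frac{s^\delta}\Lambda\Big),\ \ln\frac1\theta\Big\}.$$

*Separately, if (1) holds and $\theta<1$, then*

$$\tau^\circ\le\sup_{\lambda_l}\tau\le\frac{\tau^\circ}{(1-\delta)(1-\theta)}.\tag{14}$$

*Proof:* For $x\le1/4$, we have $1-(1-x)^5\ge3x$. So (12) implies

$$\mathbb P(T\le5s)\ge\tfrac23,\qquad \mathbb P(T\le5^{-1/\delta}\theta s)\le\tfrac13.$$

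By (13), $R\le3\ln(5^{1+1/\delta}/\theta)$. Also $R\,\mathbb P(T\le5se^{-y})\ge2R/3-y$ for $y\ge0$, so

$$\frac1{\delta\Lambda}\ge R\,\mathbb ET^{-\delta}\ge\int_0^{2R/3}(5se^{-y})^{-\delta}\,dy.$$

Thus $R\le\frac3{2\delta}\ln(1+5s^\delta/\Lambda)$. Together these bounds give $R^*\le c_2\Xi$.

For the lower bound, put $\eta=\frac18\ln(1/\theta_1)$. By (11), there is $b>0$ with $\Delta(\rho)<e^{\eta+b\rho}$ for all $\rho>0$. Set

$$a=\min\Big\{\frac1{8b},\frac{1-\delta}{\delta e^\eta}\Big\},\qquad \rho=a\Xi,\qquad D=e^{\eta+b\rho}\le\theta^{-1/4}.$$

Take $u=s/D$, $v=\theta sD$ and $R=\rho(1-v/u)\ge\rho(1-\sqrt{\theta_1})$. Both outage conditions of Lemma 6 hold because $D>\Delta(\rho)$. Its first condition holds because $\Xi e^{\Xi/8}\le e^\Xi-1\le s^\delta/\Lambda$, which gives

$$\Lambda Rj(u,v)=\Lambda s^{-\delta}\rho D^\delta\le ae^\eta\le(1-\delta)/\delta.$$

Finally, under (1), the case $k=0$ in the proof of Theorem 1 gives $\mathbb ET^{-\delta}\ge s^{-\delta}$. Combining this with (13) and Theorem 1 proves (14). ■

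**Corollary 2.** *If $\sigma,\epsilon\le1/4$ and $\tau^{\rm LB}>0$, then at every $\lambda_l$,*

$$\tau_G\ge c\Big(1+\frac{\ln(1/s)}{1+\ln(1/\theta_0)}\Big)\tau^{\rm LB},$$

*where $c>0$ depends only on $\alpha$.*

*Proof:* By (3), $\theta\le s^{(1-\delta)/\delta}\theta_0$ and $s^\delta/\Lambda\ge s^{\delta-1}\beta^\delta$. Since $s<0.3$, Theorem 3 applies with $\theta_1$ depending only on $\alpha$. We have $R^{\rm LB}\le\min\{\ln(1+\beta),\ln(1/\theta_0)\}$ and $\ln(1+\beta^\delta)\ge\delta\ln(1+\beta)$. Hence

$$\Xi\ge\delta R^{\rm LB},\qquad R^{\rm LB}\le\big[\delta^{-1}+\ln(1/\theta_0)\big]\min\{\beta^\delta,1\}.$$

Concavity of the logarithm also gives $\Xi\ge(1-\delta)\ln(1/s)\min\{\beta^\delta,1\}$. Combining these estimates proves the claim. ■

For fixed $\theta_0$, the gain over $\tau^{\rm LB}$ therefore tends to infinity as $\sigma\to0$, uniformly in the transmitter density.

## V. Numerical Results and Discussion

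Table I evaluates the formulas at the parameters used in [2]: $\alpha=4$, $r=1$, $\sigma=0.3$ and $\lambda_e=0.001$. Condition (1) holds in every row. Values are in bits, and a nonpositive bound is shown as zero.

**Table I. Comparison with the bound of [2]**

| $\epsilon$ | $\sup_{\lambda_l}\tau^{\rm LB}$ | $\sup_{\lambda_l}\tau_G$ | $R^{\rm LB}$ as $\lambda_l\to0$ | $R_G$ as $\lambda_l\to0$ |
|---|---|---|---|---|
| 0.05 | 0.055 | 0.215 | 5.08 | 6.92 |
| 0.02 | 0.040 | 0.205 | 2.40 | 4.23 |
| 0.01 | 0.009 | 0.170 | 0.38 | 2.22 |
| 0.005 | 0 | 0.029 | 0 | 0.21 |

As $\lambda_e\to0$, the two maximal throughputs tend to 0.059 and 0.217. Security at level $\epsilon=0.01$ thus costs about 85% of the throughput according to the earlier bound, but only 22% with unrestricted decoders. At this level, the throughput with strong secrecy is almost three times what the scheme of [2] delivers with no eavesdroppers.

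## VI. Conclusions

Removing the decoder restriction of [2] gives both a stronger secrecy guarantee and a larger maximal throughput. We found that throughput exactly for Gaussian wiretap codes, and we found the exact condition for positive throughput over all codes.

Some limitations remain. We have not proved that Gaussian codes are exactly optimal among all codes, and (14) leaves a factor $1/[(1-\delta)(1-\theta)]$. At a fixed transmitter density, our comparison with $\tau^{\rm LB}$ involves the unspecified constant of Corollary 2. The rates in Theorems 1 and 3 use joint decoding at the intended receivers. Finally, as in [2], the model covers single-hop links and non-colluding eavesdroppers.
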